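\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\coTHH}{\mathrm{coTHH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\freeloops}{\mathcal{L}}
\newcommand{\cupone}{\mathbin{\cup_1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Cup-one products and free loop spaces]{Cup-one Products and the Homology of Free Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohmann, Gerhardt, and Shipley computed the homology of the free loop space of a simply connected space with exterior cohomology, subject to a lower bound on the characteristic. We give a short proof of their theorem under a weaker bound. A recursion with the cup-one product shows that the cochain algebra of such a space is formal, and the result is then the Hochschild homology of an exterior algebra. The same recursion gives the collapse of the coB\"okstedt spectral sequence for coalgebra spectra with exterior homology.
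\end{abstract}
\maketitle

\section{Introduction}

Let $\freeloops X=\mathrm{Map}(S^1,X)$ denote the free loop space of a space $X$. Its homology is used to detect closed geodesics \cite{GM}, and it carries the operations of string topology \cite{CS}. When $X$ is simply connected and of finite type, Jones \cite{Jones} identified the cohomology of $\freeloops X$ with the Hochschild homology of the cochain algebra of $X$. This does not by itself give a calculation, because the cochain algebra usually contains more information than the cohomology ring.

A basic case is that of exterior cohomology. Kuribayashi and Yamaguchi \cite{KY} treated two generators in a range of degrees. Bohmann, Gerhardt, and Shipley \cite[Theorem 1.3]{BGS} treated any number of generators, of odd degrees $i_1\le\dots\le i_n$, over a field whose characteristic $p$ satisfies
\begin{equation}\label{eq:old}
i_n+(i_1+\dots+i_n)\le p(i_1-1).
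\end{equation}
Their method is to construct a Hopf algebra structure, relative to a cotensor product, on the coB\"okstedt spectral sequence for topological coHochschild homology, and to use it to exclude differentials. In this paper we prove their theorem by a direct calculation with cochains, in the following stronger form.

\begin{thm}\label{thm:main}
Fix a field $k$ of characteristic $p>0$. Suppose that $X$ is simply connected and that $H^*(X;k)\cong\Lambda_k(x_1,\dots,x_n)$, with generators of odd degrees $i_1\le\dots\le i_n$. Assume that
\begin{equation}\label{eq:hyp}
\Lambda_k(x_1,\dots,x_n)\text{ is zero in all even degrees greater than }p(i_1-1).
\tag{$*$}
\end{equation}
Then there is an isomorphism of graded vector spaces
\[
H_*(\freeloops X;k)\cong\Lambda_k(y_1,\dots,y_n)\otimes k[w_1,\dots,w_n],
\qquad |y_j|=i_j,\quad |w_j|=i_j-1.
\]
\end{thm}

The top degree of the exterior algebra is $i_1+\dots+i_n$. Thus \eqref{eq:hyp} follows from \eqref{eq:old}, and it still follows when the first term $i_n$ is deleted from \eqref{eq:old}. We deduce Theorem~\ref{thm:main} from a statement about differential graded algebras (dgas).

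\begin{thm}\label{thm:formal}
Let $A$ be a dga with a cup-one product over a field $k$ of characteristic $p>0$. Suppose that $H^*(A)\cong\Lambda_k(x_1,\dots,x_n)$, with generators of odd degrees $3\le i_1\le\dots\le i_n$, and that \eqref{eq:hyp} holds. Then $A$ is formal: there are quasi-isomorphisms of dgas
\[
A\longleftarrow R\longrightarrow\Lambda_k(x_1,\dots,x_n).
\]
\end{thm}

The proof amounts to solving the equations $da_m=\sum_{r+s=m}a_ra_s$ one at a time. For $m<p$ there is an explicit solution with denominator $m!$. For $m\ge p$ the obstruction lies in cohomology groups that vanish by \eqref{eq:hyp}. Beyond standard homological algebra, Theorem~\ref{thm:main} needs only the two classical identities for the cup-one product and Jones's isomorphism. The Hopf structures of \cite[Theorems 1.1 and 1.2]{BGS} are neither used nor reproved here.

The explicit solution is a several-variable form of the iterated cup-one products that Kraines \cite{Kraines} used to study Massey powers of an odd class; see also \cite{San,LME}. Homotopy commutativity has long been used to prove formality for polynomial cohomology, for instance in \cite{Munkholm} and more recently in \cite{Horel}. Another route to formality is Anick's theory of Hopf algebras up to homotopy \cite{Anick}, which provides commutative cochain models for $r$-connected finite complexes of dimension at most $rp$. For such complexes one can also extract the calculation from that theory, and we refer to \cite{Menichi,NT} for its applications to free loop spaces. The argument below does not require a commutative model.

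\subsection{Organization}
Section~\ref{sec:background} recalls what we need about cup-one products and Hochschild homology. Theorem~\ref{thm:formal} is proved in Section~\ref{sec:formal}, and Theorem~\ref{thm:main} in Section~\ref{sec:loops}. Section~\ref{sec:spectra} is a supplement, in which we deduce the version for coalgebra spectra \cite[Theorem 7.2]{BGS}, again under the weaker hypothesis \eqref{eq:hyp}.

\section{Cup-one products and Hochschild homology}\label{sec:background}

We begin by fixing signs and recalling some standard facts. All dgas are associative, unital, and $\mathbb Z$-graded over the field $k$, with differential of degree $+1$. We abbreviate $\Lambda_k(x_1,\dots,x_n)$ to $\Lambda$ and give it the zero differential. The relations $x_j^2=0$ hold in $\Lambda$ in every characteristic.

\begin{defn}
A \emph{cup-one product} on a dga $A$ is a bilinear operation $\cupone$ of degree $-1$ such that
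\begin{align}
d(a\cupone b)+da\cupone b+(-1)^{|a|}a\cupone db&=ab-(-1)^{|a||b|}ba,\label{eq:steenrod}\\
(ab)\cupone c&=(-1)^{|a|}a(b\cupone c)+(-1)^{|b||c|}(a\cupone c)b.\label{eq:hirsch}
\end{align}
\end{defn}

\begin{ex}\label{ex:cochains}
The normalized singular cochain algebra $C^*(X;k)$ has a cup-one product. The operation and \eqref{eq:steenrod} are due to Steenrod \cite{Steenrod}, and \eqref{eq:hirsch} to Hirsch \cite{Hirsch}. Our signs are those of \cite[Section 3]{Franz}, where $\cupone$ is the operation $-E_1$.
\end{ex}

We use these identities only through the following consequence.

\begin{lemma}\label{lem:derivation}
Let $c$ be a cocycle of odd degree in a dga with a cup-one product. The map $\theta_c(a)=(-1)^{|a|+1}a\cupone c$ has even degree $|c|-1$ and satisfies
\[
\theta_c(ab)=\theta_c(a)b+a\theta_c(b),
\qquad
d\theta_c(a)-\theta_c(da)=ca-(-1)^{|a|}ac.
\]
\end{lemma}

\begin{proof}
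Multiply \eqref{eq:hirsch} by $(-1)^{|a|+|b|+1}$ to get the first identity. Put $b=c$ in \eqref{eq:steenrod} and multiply by $(-1)^{|a|+1}$ to get the second.
\end{proof}

The \emph{Hochschild homology} $\HH(A)$ of a dga $A$ is the cohomology of the direct sum total complex of the cyclic bar construction $[s]\mapsto A^{\otimes(s+1)}$. An element of simplicial degree $s$ and internal degree $q$ has bidegree $(s,q)$ and total degree $q-s$. Quasi-isomorphisms of dgas induce isomorphisms on $\HH$, as one sees by filtering by $s$ and applying the K\"unneth theorem.

\begin{thm}[Jones \cite{Jones}; see also \cite{Ung}]\label{thm:jones}
If $X$ is simply connected and $H^*(X;k)$ is finite dimensional in each degree, then $H^*(\freeloops X;k)\cong\HH(C^*(X;k))$ as graded vector spaces.
\end{thm}

We also recall the Hochschild homology of an exterior algebra.

\begin{lemma}\label{lem:HH}
As a bigraded vector space, $\HH(\Lambda)$ is dual to
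\[
\Lambda_k(y_1,\dots,y_n)\otimes k[w_1,\dots,w_n],
\]
where $y_j$ has bidegree $(0,i_j)$ and $w_j$ has bidegree $(1,i_j)$.
\end{lemma}

\begin{proof}
The cyclic bar construction commutes with tensor products, so the Eilenberg--Zilber theorem reduces us to a single generator $x$. The normalized complex then has basis $1\otimes x^{\otimes s}$ and $x\otimes x^{\otimes s}$, for $s\ge0$. Since $x^2=0$, the only nonzero faces are the first and last faces of $1\otimes x^{\otimes s}$. These contribute $x\otimes x^{\otimes(s-1)}$ to the boundary with signs $1$ and $(-1)^s(-1)^{s-1}$, and so cancel. Hence the differential is zero, and the basis is dual to the monomials $w^s$ and $yw^s$.
\end{proof}

\section{Twisting sequences and formality}\label{sec:formal}

In this section we prove Theorem~\ref{thm:formal}. Fix odd integers $3\le i_1\le\dots\le i_n$. For any dga $A$, let $A[t]$ be the dga $A\otimes k[t_1,\dots,t_n]$, where the $t_j$ are central cocycles of even degrees $|t_j|=1-i_j$. We refer to polynomial degree in the $t_j$ as \emph{weight}. For $\alpha\in\mathbb N^n$ we write $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$, which has weight $|\alpha|=\alpha_1+\dots+\alpha_n$.

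\begin{defn}
A \emph{twisting sequence} for $A$ consists of elements $a_m\in A[t]$ of degree $1$ and weight $m$, for $m\ge1$, such that
\begin{equation}\label{eq:MC}
da_m=\sum_{r+s=m}a_ra_s.
\end{equation}
Here and below, summation indices $q,r,s$ are positive.
\end{defn}

\begin{prop}\label{prop:sequence}
Let $A$ be as in Theorem~\ref{thm:formal}, and let $c_j$ be a cocycle representing $x_j$. Then $a_1=\sum_jc_jt_j$ is the first term of a twisting sequence.
\end{prop}

\begin{proof}
Extend the maps $\theta_{c_j}$ linearly over $k[t_1,\dots,t_n]$, and set $\theta=\sum_jt_j\theta_{c_j}$. By Lemma~\ref{lem:derivation}, this is a derivation of $A[t]$ of degree $0$ that raises weight by $1$, and
\[
d\theta(a)=\theta(da)+a_1a+aa_1\qquad\text{when $|a|=1$.}
\]
We have $da_1=0$, which is \eqref{eq:MC} for $m=1$. We construct the remaining terms by induction.

For $2\le m<p$, define $a_m=\theta(a_{m-1})/m$. Then $\theta(a_r)=(r+1)a_{r+1}$ for all $r<m$, and so
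\begin{align*}
m\,da_m&=\theta\Big(\sum_{r+s=m-1}a_ra_s\Big)+a_1a_{m-1}+a_{m-1}a_1\\
&=\sum_{r+s=m-1}\big((r+1)a_{r+1}a_s+(s+1)a_ra_{s+1}\big)+a_1a_{m-1}+a_{m-1}a_1\\
&=\sum_{r+s=m}(r+s)a_ra_s.
\end{align*}
Dividing by $m$ gives \eqref{eq:MC}.

For $m\ge p$, consider $z=\sum_{r+s=m}a_ra_s$. The equations already solved give
\[
dz=\sum_{q+r+s=m}(a_qa_r)a_s-\sum_{q+r+s=m}a_q(a_ra_s)=0.
\]
The coefficient of $t^\alpha$ in $z$, where $|\alpha|=m$, is therefore a cocycle of $A$ of degree $2+\sum_j\alpha_j(i_j-1)$. This degree is even and greater than $p(i_1-1)$. By \eqref{eq:hyp}, every coefficient of $z$ is a coboundary, and we choose $a_m$ with $da_m=z$.
\end{proof}

\begin{rem}
Below weight $p$ the solution is $a_m=\theta^{m-1}(a_1)/m!$. For $n=1$ these are Kraines's cochains. The formula is also a truncation of the usual expression for the gauge action on Maurer--Cartan elements \cite{GoMi}. In characteristic zero it applies for every $m$, so our results hold in that case with no condition \eqref{eq:hyp}.
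\end{rem}

We next describe the dga that classifies twisting sequences. Let $R$ be the free associative algebra on generators $v_\alpha$, indexed by the nonzero $\alpha\in\mathbb N^n$, with
\[
|v_\alpha|=1+\sum_j\alpha_j(i_j-1),
\qquad
dv_\alpha=\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}v_\beta v_\gamma.
\]
Write a twisting sequence for $A$ as $a_m=\sum_{|\alpha|=m}a_\alpha t^\alpha$. Comparing coefficients in \eqref{eq:MC} shows that $v_\alpha\mapsto a_\alpha$ defines a map of dgas $R\to A$. The following lemma is the classical Koszul duality between polynomial and exterior algebras \cite{Priddy}.

\begin{lemma}\label{lem:koszul}
The cohomology of $R$ has total dimension $2^n$.
\end{lemma}

\begin{proof}
Let $P=k[t_1,\dots,t_n]$. The normalized bar complex computing $\Tor^P(k,k)$ has a basis of words in nonconstant monomials, with differential
\[
[t^{\beta_1}|\cdots|t^{\beta_q}]\longmapsto
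\sum_{l=1}^{q-1}(-1)^{l-1}[t^{\beta_1}|\cdots|t^{\beta_l+\beta_{l+1}}|\cdots|t^{\beta_q}].
\]
Pair this basis with the basis of words $v_{\beta_1}\cdots v_{\beta_q}$ of $R$. Because every $v_\beta$ has odd degree, the differential of $R$ is the transpose of the one displayed. Both complexes split into finite dimensional pieces according to the value of $\beta_1+\dots+\beta_q$, so $H^*(R)$ and $\Tor^P(k,k)$ have the same dimension. The Koszul resolution of $k$ over $P$ gives $\dim\Tor^P_q(k,k)=\binom nq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Proposition~\ref{prop:sequence} gives a map of dgas $R\to A$ that sends the cocycles $v_\alpha$ with $|\alpha|=1$ to $c_1,\dots,c_n$. The induced algebra map $H^*(R)\to H^*(A)$ hits every $x_j$, and so is surjective. Both sides have dimension $2^n$, so it is an isomorphism.

In $\Lambda[t]$ we have $(\sum_jx_jt_j)^2=0$. Thus $(\sum_jx_jt_j,0,0,\dots)$ is a twisting sequence for $\Lambda$, and the resulting map $R\to\Lambda$ is a quasi-isomorphism for the same reason.
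\end{proof}

\section{The homology of free loop spaces}\label{sec:loops}

We now return to topology.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X$ is simply connected and $i_1$ is odd, we have $i_1\ge3$. By Example~\ref{ex:cochains}, Theorem~\ref{thm:formal} applies to $C^*(X;k)$. Together with Theorem~\ref{thm:jones}, it gives
\[
H^*(\freeloops X;k)\cong\HH(C^*(X;k))\cong\HH(R)\cong\HH(\Lambda).
\]
By Lemma~\ref{lem:HH}, the last term is finite dimensional in each total degree, and its dual is $\Lambda_k(y_1,\dots,y_n)\otimes k[w_1,\dots,w_n]$ with $|y_j|=i_j$ and $|w_j|=i_j-1$.
\end{proof}

\begin{rem}
For one generator, \eqref{eq:hyp} holds at every prime, which recovers \cite[Theorem 7.9]{BGS}. For two generators, \eqref{eq:hyp} says that $i_2<(p-1)(i_1-1)$. This is about twice the range $i_2\le\frac12(p-1)(i_1-1)$ of \cite[Theorem 7.3]{BGS}. As in that paper, the conclusion is additive, whereas \cite{KY} also determines the cup product in its range.
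\end{rem}

\section{Collapse of the coB\"okstedt spectral sequence}\label{sec:spectra}

Theorem~\ref{thm:formal} is not specific to spaces, and we finish by applying it to coalgebra spectra. Let $C$ be a cocommutative coalgebra in the $\infty$-category of spectra. Its cyclic cobar construction $\coTHH^\bullet(C)$ is the cosimplicial spectrum $[s]\mapsto C^{\wedge(s+1)}$. The \emph{coB\"okstedt spectral sequence} of \cite{BGHSZ} is the Bousfield--Kan spectral sequence of $Hk\wedge\coTHH^\bullet(C)$.

\begin{thm}\label{thm:collapse}
Let $k$ have characteristic $p>0$. Suppose that $H_*(C;k)$ is the coalgebra dual to $\Lambda_k(x_1,\dots,x_n)$, with generators of odd degrees $3\le i_1\le\dots\le i_n$, and that \eqref{eq:hyp} holds. Then the coB\"okstedt spectral sequence has
\[
E_\infty=E_2\cong\Lambda_k(y_1,\dots,y_n)\otimes k[w_1,\dots,w_n],
\]
where $y_j$ has bidegree $(0,i_j)$ and $w_j$ has bidegree $(1,i_j)$.
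\end{thm}

This contains \cite[Theorem 7.2]{BGS}, whose hypothesis $i_n-2+\sum_ji_j<p(i_1-1)$ implies \eqref{eq:hyp}. The only additional step is to pass from spectra to dgas. We identify $Hk$-modules with the derived $\infty$-category of $k$ as symmetric monoidal $\infty$-categories \cite[Theorem 7.1.2.13]{Lurie}.

\begin{lemma}\label{lem:rectify}
The associative algebra underlying an $E_\infty$-algebra over $Hk$ is represented by a dga with a cup-one product.
\end{lemma}

\begin{proof}
Let $\mathcal E$ and $\mathcal X$ be the Barratt--Eccles and surjection operads of \cite{BF}. Both are $\Sigma$-cofibrant. Berger and Fresse show that $\mathcal E$-algebras have a model structure transferred from complexes. They also construct a quasi-isomorphism $\mathcal E\to\mathcal X$ that is the identity on the associative suboperad.

By Hinich's rectification theorem \cite[Theorem 4.1.1]{Hinich}, this model category presents the $\infty$-category of $E_\infty$-algebras. Our algebra is therefore represented by a cofibrant $\mathcal E$-algebra $B$. A quasi-isomorphism of $\Sigma$-cofibrant operads induces a Quillen equivalence of the semi-model categories of algebras \cite[Theorem 12.5.A]{Fresse}. Hence the map from $B$ to the induced $\mathcal X$-algebra is a quasi-isomorphism of dgas. Finally, every $\mathcal X$-algebra is a homotopy Gerstenhaber algebra, and so has a cup-one product \cite[Section 1.6]{BF}, \cite[Section 3]{Franz}.
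\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Duality is a symmetric monoidal anti-equivalence on $Hk$-modules with finite dimensional homotopy. The dual $A$ of $Hk\wedge C$ is thus an $E_\infty$-algebra with cohomology $\Lambda$, and $Hk\wedge\coTHH^\bullet(C)$ is the levelwise dual of the cyclic bar construction of $A$. That construction depends only on the underlying associative algebra. By Lemma~\ref{lem:rectify} and Theorem~\ref{thm:formal}, we may replace $A$ by $\Lambda$.

The spectral sequence is then that of a cosimplicial chain complex with zero internal differential, so $d_r=0$ for $r\ge2$. Its $E_2$-page is the dual of $\HH(\Lambda)$, which is given by Lemma~\ref{lem:HH}.
\end{proof}

\end{document}
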